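# POWERS OF THE STATE AS A TIME-VARYING FEEDBACK LOOP: THE EXACT STABILITY LIMIT FOR ANY NUMBER OF INSTITUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Situngkir modeled the rule-making, rule-application and rule-adjudication functions as a second order feedback loop, and called a government optimal when its policy converges to what the public wants. We determine exactly when such convergence survives changes in the conduct of the institutions. The loop may have any number $n\ge2$ of stages. Its gains vary arbitrarily in $[0,\alpha_i]$, its damping rates vary in $[\beta_i,\infty)$, and its order-preserving delays vary in given intervals. We find the worst growth rate of this system. It is approached by periodic conduct in which every institution is reset once per period, and stability is decided by maximizing a concave function of $n$ variables. For equal rates and no delay, the loop is stable if and only if its gain is below $(ez_n)^n$, where $z_n$ is the least positive root of $\sum_{k<n}(-z)^k(n-k)^k/k!$. For every $n$, this limit lies strictly below the classical secant bound and strictly above the best bound that a quadratic Lyapunov function can give.

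A government does not keep its coefficients fixed. Parliaments go into recess, new cabinets abandon pending business, and courts fall behind and then catch up. Situngkir (2004) expected the governmental elements to co-evolve, and noted that one power may be divided among several institutions. His simulations, however, treat two stages with constant coefficients, and they suggest that a larger legislative gain is always better. This paper asks how large the gain may be when conduct changes with time. In the language of control theory, we solve the time-varying absolute stability problem for a negative feedback loop of arbitrary length, for the sectors stated above.

## 1. Basic Concept of Powers in a Feedback Loop

In the original model (Situngkir:2004), rule-making is a gain $\alpha$. Rule-application has impulse response $e^{-\beta t}$, and rule-adjudication has impulse response $e^{-\gamma t}$. For a constant public want $P_{in}$, this means

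$$\dot P_{out}=-\beta P_{out}+\alpha(P_{in}-P_J),\qquad \dot P_J=-\gamma P_J+P_{out}.$$

This system is stable for all positive constants, and $P_{out}\to P_{in}\,\alpha\gamma/(\alpha+\beta\gamma)$. The government is therefore optimal when $\alpha(\gamma-1)=\beta\gamma$. The deviations $x_1,x_2$ of $P_{out},P_J$ from their steady values obey

$$\dot x_1=-\beta x_1-\alpha x_2,\qquad \dot x_2=-\gamma x_2+x_1. \tag{1}$$

Longer loops with constant coefficients are well understood. A loop of $n$ stages is stable if its gain is below $\sec^n(\pi/n)$, and this bound is exact for equal rates (Tyson & Othmer:1978, Thron:1991). This *secant condition* has been extended to time-invariant nonlinearities (Arcak & Sontag:2006), constant delays (Ahsen et al.:2015) and more general linear stages (Pates:2023).

Much less is known exactly when the coefficients vary. Explicit necessary and sufficient tests exist for order two (Pyatnitskiy & Rapoport:1996, Boscain:2002, Margaliot & Langholz:2003). In order three, stability under periodic switching implies stability under arbitrary switching (Bochi & Morris:2026). This fails from order four on (Morris:2025), and in high dimension even the uniform boundedness of a switched system is undecidable (Shevchenko et al.:2026). For systems with variable coefficients and delays there are sufficient tests of M-matrix type (So et al.:2004). We know of no earlier exact criterion for time-varying negative loops of arbitrary length.

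Our proof borrows three ideas. Sign changes can be followed around a cyclic system (Mallet-Paret & Sell:1996, Balázs & Garab:2026). The Prékopa–Leindler inequality gives convexity properties of principal eigenvalues (Brascamp & Lieb:1976). Convexity together with shift invariance favors regular schedules (Hajek:1985). The new step is an exact reduction of the oscillating loop to a positive problem to which the last two ideas apply.

## 2. Building the Time-Varying Model

Let $x_1,\dots,x_n$, with $n\ge2$, be the deviations of $n$ institutions from the desired steady state. We study

$$\begin{aligned}\dot x_1(t)&=-b_1(t)x_1(t)-a_1(t)\,x_n(r_1(t)),\\ \dot x_i(t)&=-b_i(t)x_i(t)+a_i(t)\,x_{i-1}(r_i(t)),\qquad 2\le i\le n.\end{aligned}\tag{2}$$

Constants $\alpha_i>0$, $\beta_i>0$ and $0\le\sigma_i\le\tau_i$ are given. A *conduct* is any choice of measurable functions of the following kinds.

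- The attention paid to the preceding institution satisfies $0\le a_i(t)\le\alpha_i$. The value zero represents recess or obstruction.
- The damping rate $b_i$ is locally integrable and satisfies $b_i(t)\ge\beta_i$. A short burst of large $b_i$ resets the institution.
- The date $r_i(t)$ of the business being handled is nondecreasing in $t$, and lies in $W_i(t)=[t-\tau_i,\,t-\sigma_i]$.

No bound is placed on the speed of change. System (1) is the case $n=2$, with no delay and with the constant coefficients $\alpha_1=\alpha$, $\alpha_2=1$, $\beta_1=\beta$, $\beta_2=\gamma$.

The loop is *absolutely stable* if there are $C,c>0$ such that, for all conducts, all solutions and all $t\ge s$,

$$|x(t)|\le Ce^{-c(t-s)}\sup_{[s-\tau_{\max},\,s]}|x|.$$

Let $\Phi(t,s)$ be the fundamental matrix. Its columns solve (2) for $t\ge s$, with $\Phi(s,s)$ the identity and $\Phi(t,s)=0$ for $t<s$.

We unroll the loop. Extend all constants and all $a_i,b_i,r_i$ to $i\in\mathbb Z$ with period $n$. Put $X_i=x_i$ for $1\le i\le n$, and $X_{i+n}=-X_i$. Then (2) becomes

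$$\dot X_i(t)=-b_i(t)X_i(t)+a_i(t)X_{i-1}(r_i(t)),\qquad i\in\mathbb Z. \tag{3}$$

A *schedule* is a nondecreasing real sequence $(t_i)_{i\in\mathbb Z}$. It gives stage $i$ the term $I_i=[t_i,t_{i+n}]$. For a function $u\ge0$, define

$$(K_iu)(t)=\mathbf 1_{I_i}(t)\;\alpha_i\int_{t_i}^{t}e^{-\beta_i(t-s)}\max_{W_i(s)}u\;ds. \tag{4}$$

This is the largest response that stage $i$, starting from zero, can give to the input $u$ during its term.

A *relay* is a schedule together with upper semicontinuous functions $u_i:\mathbb R\to[0,\infty)$, none identically zero, such that

$$u_i\le K_iu_{i-1}\qquad(i\in\mathbb Z).$$

In particular, $u_i$ is bounded, and it vanishes at $t_i$ and outside $I_i$. The relay is *$(N,T,g)$-periodic*, where $T,g>0$, if

$$t_{i+N}=t_i+T,\qquad u_{i+N}(t+T)=g\,u_i(t).$$

Let $h\in[0,\infty)^n$ have $|h|=h_1+\dots+h_n>0$. Define $\rho(h)$ as the supremum of all $\mu$ for which there is an $(n,|h|,\mu)$-periodic relay with gaps $t_{i+1}-t_i=h_i$. Put $\rho(h)=0$ if there is none. This is the Collatz–Wielandt way of defining a Perron root. It measures the amplification in one round, and it is evaluated in Proposition 1 and Theorem 2. Finally, put

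$$\rho^*=\sup_h\rho(h),\qquad \Lambda=\max\Big\{-\beta_{\min},\ \sup_h\frac{\ln\rho(h)}{|h|}\Big\}.$$

Rescaling the $u_i$ shows that $\rho$ is proportional to $\alpha_1\cdots\alpha_n$.

For $\lambda>-\beta_{\min}$, let

$$c_i(\lambda)=\frac{\alpha_i\max(e^{-\lambda\sigma_i},e^{-\lambda\tau_i})}{\beta_i+\lambda}.$$

By (4), every relay satisfies $\sup_t e^{-\lambda t}u_i(t)\le c_i(\lambda)\sup_t e^{-\lambda t}u_{i-1}(t)$. Hence

$$\rho(h)\le c_1(\lambda)\cdots c_n(\lambda)\,e^{\lambda|h|}. \tag{5}$$

Taking $\lambda=0$ shows that $\rho^*$ is finite, and taking $\lambda$ large shows that $\Lambda$ is finite.

## 3. Analytical Results

Write $C_{ij}(\lambda)=c_{j+1}(\lambda)\cdots c_i(\lambda)$ for the product along the loop from stage $j$ to stage $i$, with $C_{jj}=1$.

**Theorem 1.** *The worst growth rate of (2) is exactly $\Lambda$, in the following sense.*

*(a) For every conduct and all $t\ge s$,*
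$$|\Phi_{jj}(t,s)|\le e^{\Lambda(t-s)}.$$
*If $\lambda\ge\Lambda$ and $\lambda>-\beta_{\min}$, then also $|\Phi_{ij}(t,s)|\le C_{ij}(\lambda)e^{\lambda(t-s)}$ for all $i,j$.*

*(b) For every $\lambda<\Lambda$ there is a conduct, with coefficients and delays of some period $H$, that has a nonzero complex solution satisfying $x(t+H)=\zeta x(t)$ with $|\zeta|>e^{\lambda H}$. Each $a_i$ and $b_i$ takes at most two values and switches at most twice per period.*

*(c) The function $\ln\rho$ is concave, and the loop is absolutely stable if and only if*
$$\rho^*<1.$$
*If $\rho^*=1$, all solutions are bounded. If $\rho^*>1$, some periodic conduct produces exponential growth.*

The proof has three parts: relays can be averaged, every solution produces a relay, and every $n$-periodic relay can be imitated by a conduct.

**Averaging relays.** We use the Prékopa–Leindler inequality (Leindler:1972, Prékopa:1973). Let $f,f_1,\dots,f_m\ge0$ be integrable on $\mathbb R$, and let $p_k>0$ sum to one. If $f(\sum p_ks_k)\ge\prod f_k(s_k)^{p_k}$ for all $s_1,\dots,s_m$, then $\int f\ge\prod(\int f_k)^{p_k}$.

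**Lemma 1.** *If $(t^{(k)},u^{(k)})$, $1\le k\le m$, are relays, then so is their mean*

$$\bar t_i=\sum_kp_kt_i^{(k)},\qquad \bar u_i(t)=\max\Big\{\prod_ku_i^{(k)}(y_k)^{p_k}:\ \sum_kp_ky_k=t\Big\}.$$

*Proof.* The supports are compact, so the maximum is attained and $\bar u_i$ is upper semicontinuous. Clearly $\bar u_i\not\equiv0$.

Fix points $y_k\in I_i^{(k)}$. Their mean $t$ lies in $\bar I_i$. Put

$$f_k(s)=\mathbf 1_{[t_i^{(k)},y_k]}(s)\,e^{-\beta_i(y_k-s)}\max_{W_i(s)}u_{i-1}^{(k)},\qquad f(s)=\mathbf 1_{[\bar t_i,t]}(s)\,e^{-\beta_i(t-s)}\max_{W_i(s)}\bar u_{i-1}.$$

A weighted mean of points of the windows $W_i(s_k)$ lies in $W_i(\sum p_ks_k)$. So the hypothesis of the inequality holds, and

$$(\bar K_i\bar u_{i-1})(t)=\alpha_i\!\int\! f\ \ge\ \prod_k\Big(\alpha_i\!\int\! f_k\Big)^{p_k}\ \ge\ \prod_ku_i^{(k)}(y_k)^{p_k}.$$

Now maximize over the $y_k$. ∎

**Lemma 2.** *Suppose that the constants $\alpha_i,\beta_i,\sigma_i,\tau_i$ have period $d$ in $i$. If there is an $(md,T,g)$-periodic relay, then there is a $(d,T/m,g^{1/m})$-periodic relay.*

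*Proof.* The shifts $(t_{i+kd},u_{i+kd})_i$, $0\le k<m$, are relays. Take their mean with equal weights. In passing from $i$ to $i+d$, the only change among the objects averaged is that $t_i$ becomes $t_i+T$ and $u_i$ becomes $g\,u_i(\cdot-T)$. Thus $\bar t_{i+d}=\bar t_i+T/m$ and $\bar u_{i+d}(t+T/m)=g^{1/m}\bar u_i(t)$. ∎

**Proof of Theorem 1(a).** After translating time and relabeling the stages of (3), we may take $s=0$ and place the initial deviation at index $0$. Thus $X_{kn}(0)=(-1)^k$, all other $X_i(0)$ vanish, and $X(t)=0$ for $t<0$.

Fix $T>0$ with $g=|X_0(T)|>0$, and choose $N\in\{0,n\}$ with $X_N(T)=g$. We must show that $g\le e^{\Lambda T}$.

*Step 1: a schedule.* Put $t_i=T$ for $i>N$, and $q_N=T$. For $i=N,N-1,\dots$ define

$$t_i=\sup\{s\le q_i:\ X_i(s)\le0\},\qquad q_{i-1}=r_i(t_i).$$

Then $t_{i-1}\le q_{i-1}\le t_i$, and $X_i>0$ on $(t_i,q_i]$. For $i\le N$ let $u_i=X_i^+\mathbf 1_{I_i}$, where $X^+=\max(X,0)$. These functions are upper semicontinuous and vanish outside $[0,T]$. Also $u_N(T)=g$.

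We claim that

$$X_{i-1}^+(r_i(s))=u_{i-1}(r_i(s))\qquad\text{for } s\in I_i,\ i\le N. \tag{6}$$

Monotonicity of $r_i$ gives $r_i(s)\ge q_{i-1}\ge t_{i-1}$. So we need only consider the case $r_i(s)>t_{i-1+n}$. Since $r_i(s)\le T$, this case requires $i-1+n\le N$.

In this case $r_i(s)\le q_{i-1+n}$. If $i-1+n=N$, this holds because $q_N=T$. Otherwise it follows from $r_i(s)\le r_{i+n}(t_{i+n})$. Therefore $X_{i-1+n}(r_i(s))>0$. As $X_{i-1}=-X_{i-1+n}$, both sides of (6) vanish. This is where the negative sign of the feedback is used.

*Step 2: the relay inequalities.* For almost all $t>0$,

$$(X_i^+)'(t)\le-\beta_iX_i^+(t)+\alpha_iX_{i-1}^+(r_i(t)).$$

If $t_i>0$, then $X_i^+(t_i)=0$ by continuity. Integrating from $\max(t_i,0)$ and using (6), we obtain

$$u_i\le K_iu_{i-1}+\chi_i\,\varphi\qquad(i\le N). \tag{7}$$

Here $\varphi(t)=e^{-\beta_0t}\mathbf 1_{t\ge0}$. The number $\chi_i$ is $1$ if $2n$ divides $i$ and $t_i\le0$, and is $0$ otherwise.

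Some $\chi_i$ equals $1$. Otherwise $k$ applications of (7) would give $g\le(\alpha_{\max}T)^k\max_{[0,T]}|x|/k!$ for every $k$, and so $g=0$. Take the largest $i$ with $\chi_i=1$, and shift all indices by a multiple of $2n$ so that it becomes $0$. This leaves $X$ unchanged, and $N$ is now a nonnegative multiple of $n$.

The term $I_{-n}$ ends at $t_0\le0$, and $X_{-n}\le0$ on $(-\infty,0]$. So $u_{-n}=0$, and (7) gives $u_{-n+1}=\dots=u_{-1}=0$. We conclude that

$$u_0\le\varphi,\qquad u_i\le K_iu_{i-1}\quad(1\le i\le N).$$

If $N=0$, then $g\le e^{-\beta_0T}\le e^{\Lambda T}$, as required. Assume from now on that $N\ge n$.

*Step 3: periodic repetition.* Define a new schedule by $t_i'=\max(t_i,0)$ for $1\le i\le N$, and $t'_{i+N}=t_i'+T$. It is nondecreasing, because $t'_N\le T\le t'_{N+1}$. Put

$$v_0=\varphi\,\mathbf 1_{[0,t_n']},\qquad v_i=u_i\quad(0<i<N),\qquad v_{i+N}(t+T)=g\,v_i(t).$$

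For $1\le i\le N$, the new term $I'_i$ contains $I_i\cap[0,\infty)$. Hence $K'_iv\ge K_iv$ for every $v\ge0$ that vanishes at negative times. Since $v_0\ge u_0$, we get $u_i\le K_i'v_{i-1}$ for $1\le i\le N$. This is the relay inequality for $v_i$ when $0<i<N$.

For $i=N$, the function $v_N$ is supported on $[T,t'_{N+n}]\subset I'_N$. On this interval,

$$(K_N'v_{N-1})(t)\ge e^{-\beta_0(t-T)}(K_N'v_{N-1})(T)\ge e^{-\beta_0(t-T)}g=v_N(t).$$

By periodicity, the relay inequality holds for all $i$. No $v_i$ vanishes identically, since otherwise all later ones would. So $(t',v)$ is an $(N,T,g)$-periodic relay.

Lemma 2 now gives an $(n,\,nT/N,\,g^{n/N})$-periodic relay. By the definition of $\Lambda$, we have $g^{n/N}\le e^{\Lambda nT/N}$. This proves the diagonal bound.

*Step 4: the other entries.* Each of the other stages starts from zero. If $|X_{i-1}(t)|\le Ce^{\lambda t}$ for all $t$, then (3) gives $|X_i(t)|\le c_i(\lambda)Ce^{\lambda t}$ for such a stage. Apply this for $i=1,\dots,n-1$ in turn. ∎

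**Proof of Theorem 1(b).** If $\lambda<-\beta_{\min}$, take $a_i=0$, $b_i=\beta_i$ and constant delays. Otherwise there is an $(n,H,\mu)$-periodic relay with $\mu>e^{\lambda H}$. For each $i\in\mathbb Z$ we prescribe $a_i,b_i,r_i$ on $[t_i,t_{i+n})$. These intervals tile the line as $i$ runs through a residue class modulo $n$, so this determines the conduct.

*The delays.* Let $r_i(s)$ be the leftmost maximizer over $W_i(s)$ of the upper semicontinuous function

$$y\mapsto u_{i-1}(y)-\operatorname{dist}(y,I_{i-1}).$$

If $W_i(s)$ meets $I_{i-1}$, this is the leftmost maximizer of $u_{i-1}$ on the intersection. If not, it is the point of $W_i(s)$ nearest to $I_{i-1}$. In both cases $u_{i-1}(r_i(s))=\max_{W_i(s)}u_{i-1}$, and $r_i(s+H)=r_i(s)+H$.

We check that $r_i$ is nondecreasing. Suppose that $s<s'$ lie in the same term and $r_i(s')<r_i(s)$. Then both points belong to both windows, so both are maximizers on $W_i(s)$. This contradicts the leftmost choice.

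Now let $s\in[t_i,t_{i+n})$, and let $s'$ lie in the next term. Write $\pi_s$ for the nearest-point projection onto $W_i(s)$. The point $t_{i-1+n}$ is the right end of $I_{i-1}$ and the left end of $I_{i-1+n}$. Hence

$$r_i(s)\le\pi_s(t_{i-1+n})\le\pi_{s'}(t_{i-1+n})\le r_i(s').$$

*The coefficients.* Let $0<\varepsilon<H$.

- On $[t_i,t_i+\varepsilon)$, put $a_i=0$ and $b_i=\beta_i+\varepsilon^{-2}$.
- On $[t_i+\varepsilon,t_{i+n})$, put $b_i=\beta_i$. Put $a_i(s)=\alpha_i$ if $r_i(s)\in[t_{i-1}+\varepsilon,\,t_{i-1+n}]$, and $a_i(s)=0$ otherwise.

This conduct has period $H$. Since $r_i$ is monotone, $a_i$ is nonzero on at most one interval in each term.

*The growing solution.* Consider the following recursion for continuous complex functions $U_i$ on $I_i$:

$$U_i(t)=-e^{-1/\varepsilon}e^{-\beta_i(t-t_i)}U_{i-n}(t_i)+\int_{t_i}^te^{-\beta_i(t-s)}a_i(s)\,U_{i-1}(r_i(s))\,ds. \tag{8}$$

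It defines a linear operator

$$L_\varepsilon:(U_{1-n},\dots,U_0)\mapsto\big(U_1(\cdot+H),\dots,U_n(\cdot+H)\big)$$

on $\prod_{i=1-n}^0C(I_i)$. This operator is compact by the Arzelà–Ascoli theorem.

As $\varepsilon\to0$, the function $a_i$ converges in $L^1(I_i)$ to $\alpha_i$ times the indicator of $\{s: t_{i-1}<r_i(s)\le t_{i-1+n}\}$. So $L_\varepsilon$ converges in norm to a positive compact operator $L_0$. It is given by (8) with this limiting coefficient and without the first term.

The functions $\hat u_i=K_iu_{i-1}$ are continuous on $I_i$ and satisfy $\hat u_i\ge u_i$. Recall that $u_{i-1}(t_{i-1})=0$ and that $r_i$ selects maximizers of $u_{i-1}$. Hence the limiting recursion sends any $U_{i-1}\ge u_{i-1}$ to some $U_i\ge\hat u_i$. It follows that $L_0\hat u\ge\mu\hat u$, where $\hat u=(\hat u_{1-n},\dots,\hat u_0)$. So the spectral radius of $L_0$ is at least $\mu$.

A nonzero spectral point of a compact operator is an isolated eigenvalue of finite multiplicity, and such an eigenvalue persists under perturbations of small norm (Kato:1966, ch. III–IV). For small $\varepsilon$, therefore, $L_\varepsilon$ has an eigenvalue $\eta$ with $|\eta|>e^{\lambda H}$. Extend an eigenvector by $U_{i+n}(t+H)=\eta U_i(t)$, so that (8) holds for all $i$. Define

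$$X_i(t)=\begin{cases}-e^{-(\beta_i+\varepsilon^{-2})(t-t_i)}\,U_{i-n}(t_i),& t_i\le t\le t_i+\varepsilon,\\ U_i(t),& t_i+\varepsilon\le t\le t_{i+n},\end{cases}$$

and extend to all times by $X_{i+n}=-X_i$. The pieces agree at $t_i$ and at $t_i+\varepsilon$. Whenever $a_i(t)\ne0$, we have $U_{i-1}(r_i(t))=X_{i-1}(r_i(t))$. Differentiating (8) thus shows that $X$ solves (3).

The right side of (8) uses only values at which $U$ and $X$ agree, so $X\equiv0$ would force $U\equiv0$. Hence $x$ is a nonzero solution, and $x(t+H)=-\eta\,x(t)$. ∎

**Proof of Theorem 1(c).** Take the mean of two $n$-periodic relays, as in Lemma 1. Its gaps are the weighted arithmetic means of their gaps. Its multiplier is the weighted geometric mean of their multipliers. So $\ln\rho$ is concave.

The variation of constants formula (Azbelev & Simonov:2003) reads

$$x(t)=\Phi(t,s)x(s)+\int_s^t\Phi(t,y)\psi(y)\,dy. \tag{9}$$

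Here $\psi(y)$ collects the delayed terms of (2) for which $r_i(y)<s$. It is bounded by a constant times the size of the initial history, and it vanishes after $s+\tau_{\max}$. By (a), $\Lambda<0$ gives absolute stability and $\Lambda\le0$ gives boundedness. By (b), absolute stability fails if $\Lambda\ge0$, and exponential growth occurs if $\Lambda>0$.

It is immediate that $\Lambda>0$ if and only if $\rho^*>1$. It remains to show that $\Lambda<0$ if and only if $\rho^*<1$.

Suppose that $\rho^*<1$. By (5) with $\lambda=-\beta_{\min}/2$, there is an $H_0$ such that $\ln\rho(h)/|h|\le-\beta_{\min}/4$ for $|h|\ge H_0$. For $|h|\le H_0$, this quotient is at most $(\ln\rho^*)/H_0<0$. So $\Lambda<0$.

Suppose that $\Lambda<0$. By (5) with $\lambda=1/|h|$, there is an $H_1>0$ such that $\rho(h)\le1/2$ for $|h|\le H_1$. For $|h|\ge H_1$ we have $\rho(h)\le e^{\Lambda H_1}$. So $\rho^*<1$. ∎

In political terms, the most dangerous conduct is regular. The institutions discard their pending business in turn, on a fixed calendar, and otherwise react with full force.

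We now evaluate the criterion, beginning with arbitrary rates and no delay. Let $A_i$ be the $n\times n$ lower bidiagonal matrix with diagonal $-\beta_{i-n+1},\dots,-\beta_i$ and subdiagonal $\alpha_{i-n+2},\dots,\alpha_i$. Let $M_i$ be $\exp(h_iA_i)$ with its first row and last column deleted.

**Proposition 1.** *Without delays, $\rho(h)$ is the spectral radius of the nonnegative matrix $M_n\cdots M_1$.*

*Proof.* Take an $(n,|h|,\mu)$-periodic relay with gaps $h$, and let $\hat u_j=K_ju_{j-1}$. Then $\hat u_j(t_j)=0$, and $\hat u_j'\le-\beta_j\hat u_j+\alpha_j\hat u_{j-1}$ almost everywhere on $I_j$. On $(t_i,t_{i+1})$, only $\hat u_{i-n+1},\dots,\hat u_i$ can be nonzero. The vectors

$$y_i=(\hat u_{i-n+1},\dots,\hat u_{i-1})(t_i)$$

therefore satisfy $y_{i+1}\le M_iy_i$. Moreover $y_1\ne0$, since otherwise every $\hat u_j$ would vanish after time $t_1$. From $\mu y_1=y_{n+1}\le M_n\cdots M_1y_1$, we see that $\mu$ is at most the spectral radius.

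Conversely, suppose that the spectral radius is positive, and let $y_1$ be a nonnegative eigenvector for it. Propagating $y_1$ with equality in the differential inequalities, and extending periodically, gives a relay that attains it. ∎

For the original model (1), this gives $\rho(h)=\alpha D(h_1)D(h_2)$, where $D(t)=(e^{-\beta t}-e^{-\gamma t})/(\gamma-\beta)$. The maximum of $D$ occurs at $t=\ln(\gamma/\beta)/(\gamma-\beta)$. So the loop is absolutely stable if and only if

$$\alpha<\Big(\frac{\gamma^\gamma}{\beta^\beta}\Big)^{2/(\gamma-\beta)},\qquad\text{which for }\beta=\gamma\text{ reads }\ \alpha<e^2\beta^2. \tag{10}$$

This two-stage case is also within reach of the planar methods cited in Section 1. It shows that a larger gain is not always better. The setting $\alpha=10$, $\beta=\gamma=1$, favored in (Situngkir:2004), violates (10). Alternating resets at unit intervals multiply the size of a deviation by $10/e^2>1$ in each round. An optimal government with $\beta=\gamma$ has $\alpha=\gamma^2/(\gamma-1)$, and it is absolutely stable exactly when $\gamma>1+e^{-2}$.

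For equal rates we can evaluate the criterion for every $n$, with constant delays included. We use the classical delayed exponential

$$E_\nu(z)=\sum_{0\le k\le\nu}\frac{(-z)^k(\nu-k)^k}{k!}.$$

As a function of $\nu$, it equals $1$ on $[0,1]$ and satisfies $\partial_\nu E_\nu=-zE_{\nu-1}$ for $\nu>1$. For $\nu>1$, let $z(\nu)$ be its least positive root in $z$. The proof below shows that this root exists.

**Theorem 2.** *Let all $\beta_i$ equal $\beta$, and let the delays be constant with sum $\tau$. Put $\bar\alpha=(\alpha_1\cdots\alpha_n)^{1/n}$. The loop is absolutely stable if and only if*

$$\bar\alpha<\inf_{w>0}\frac{e^{\beta w}}{w}\;z\Big(n+\frac{\tau}{w}\Big).$$

*If $\tau=0$, then $\Lambda=\bar\alpha/(e\,z(n))-\beta$, and the criterion is*

$$\frac{\alpha_1\cdots\alpha_n}{\beta^n}<\kappa_n:=\big(e\,z(n)\big)^n.$$

*Proof.* By Theorem 1, $\Lambda$ is the supremum of the growth rates of solutions on the whole line with $x(t+H)=\zeta x(t)$. Substitutions $x_i(t)\to k_ix_i(t+s_i)$ with $k_i>0$ preserve these rates. So we may assume that all gain bounds equal $\bar\alpha$ and all delays equal $\tau/n$.

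By Lemma 2 with $d=1$, it suffices to consider $(1,\ell,\mu)$-periodic relays. Such a relay has multiplier $\mu^n$ over a round of length $n\ell$. Take $t_0=0$, and put $w=\ell-\tau/n$ and $f(t)=e^{\beta t}u_0(t)$. The relay inequality becomes

$$\mu f(t)\le\bar\alpha e^{-\beta w}\int_0^tf(s+w)\,ds\qquad(0\le t\le n\ell),$$

with $f=0$ elsewhere. If $w\le0$, Gronwall's inequality forces $f=0$.

For $w>0$, put $\nu=n\ell/w=n+\tau/w$ and $F(y)=f((\nu-y)w)$. The inequality is now

$$\mu F\le\bar\alpha we^{-\beta w}JF,\qquad (JF)(y)=\int_{\max(y-1,0)}^{\nu-1}F(s)\,ds,\qquad 0\le y\le\nu. \tag{11}$$

The operator $J$ is positive and compact on $C[0,\nu]$. The equation $F=zJF$ says that $F$ is constant on $[0,1]$, that $F'(y)=-zF(y-1)$ for $y>1$, and that $F(\nu)=0$. So the nonzero eigenvalues of $J$ are the reciprocals of the roots of $E_\nu$. This polynomial is not constant, so $J$ has positive spectral radius.

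By the Krein–Rutman theorem, the spectral radius of such an operator is an eigenvalue with a nonnegative eigenfunction (Krein & Rutman:1948). It therefore equals $1/z(\nu)$. Iterating (11) gives $\mu\le\mu(w)$, where

$$\mu(w)=\frac{\bar\alpha we^{-\beta w}}{z(n+\tau/w)},$$

and the eigenfunction attains this value. Hence $\rho^*=\sup_w\mu(w)^n$, which gives the criterion.

If $\tau=0$, then $\mu(w)$ is largest at $w=1/\beta$, and $\ln\mu(w)/w$ is largest at $w=e\,z(n)/\bar\alpha$. This gives the remaining formulas. ∎

We compare this limit with the two standard ones. Write $G=\prod_i(\alpha_i/\beta_i)$ for the loop gain.

**Proposition 2.** *Suppose that there are no delays. For arbitrary rates, $G<\sec^n(\pi/(n+1))$ implies absolute stability. For equal rates, no common quadratic Lyapunov function exists when $G$ exceeds this bound. For every $n\ge2$, with $\sec(\pi/2)=\infty$,*

$$\sec^n\frac{\pi}{n+1}<\kappa_n<\sec^n\frac{\pi}{n}.$$

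*Proof.* Rescale so that $\alpha_i=k\beta_i$, where $k=G^{1/n}$. The $n$ numbers $X_iX_{i-1}$, $1\le i\le n$, have product $-\prod x_i^2$, so at least one of them is nonpositive. The others form a path on $n$ vertices, whose adjacency matrix has norm $2\cos(\pi/(n+1))$. Thus $V=\sum x_i^2/\beta_i$ satisfies

$$\tfrac12\dot V\le\Big(k\cos\frac{\pi}{n+1}-1\Big)|x|^2.$$

This proves the first statement.

Now let the rates be equal, and let a positive definite form $x^\top Qx$ be nonincreasing under every conduct. Letting $b_i\to\infty$ gives $x_i(Qx)_i\ge0$ for all $x$, so $Q$ is diagonal. Averaging over cyclic relabelings, we may take $Q$ to be the identity. The conduct with $a_1=0$, the other gains maximal and all $b_i=\beta$ then requires $k\cos(\pi/(n+1))\le1$.

For equal rates, all the $A_i$ are the same matrix $A$. At $k=\sec(\pi/(n+1))$ we have $A+A^\top\le0$. For $y\ne0$, the function $|e^{tA}y|^2$ is analytic, nonincreasing and tends to zero, so it is strictly decreasing. Hence $\|M_i\|<1$ when all gaps are $1/\beta$. Proposition 1 gives $G/\kappa_n=\mu(1/\beta)^n<1$, which is the left inequality.

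For $n\ge3$ and $k=\sec(\pi/n)$, the constant conduct $a_i=k\beta$, $b_i=\beta$ has the solution $X_i=\sin(\omega t-i\pi/n)$, where $\omega=\beta\tan(\pi/n)$. Let all gaps be $\ell=\pi/(n\omega)$, and put

$$y=(X_{1-n},\dots,X_{-1})(0)=(X_{2-n},\dots,X_0)(\ell)>0.$$

On $(0,\ell)$, the input $X_{-n}$ of the first of these stages is negative. Removing it increases every component, so $M_iy>y$ in each entry. Hence $G/\kappa_n=\rho^*>1$, which is the right inequality. ∎

The first values of the three formulas, rounded, are as follows.

| $n$ | Best quadratic bound | Exact limit $\kappa_n$ | Limit for constant coefficients |
|---|---|---|---|
| 2 | 4 | $e^2\approx7.39$ | $\infty$ |
| 3 | 2.83 | $e^3(2-\sqrt2)^3\approx4.04$ | 8 |
| 4 | 2.33 | 2.95 | 4 |
| 5 | 2.05 | 2.42 | 2.89 |

## 4. Noise and nonlinear conduct

Situngkir represented corruption and outside interference by noise. Add a bounded measurable disturbance $d_i(t)$ to the $i$-th equation of (2). It may also represent a bounded shift in what the public wants.

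Suppose that $\rho^*<1$, and choose $\lambda<0$ with $\lambda\ge\Lambda$ and $\lambda>-\beta_{\min}$. Formula (9) holds with $\psi+d$ in place of $\psi$. Theorem 1(a) then gives, under every conduct,

$$\limsup_{t\to\infty}|x_i(t)|\le\frac1{|\lambda|}\sum_{j=1}^nC_{ij}(\lambda)\,\|d_j\|_\infty .$$

Below the limit, bounded noise in any institution causes at most a proportional departure from the desired state. Above it, Theorem 1(b) shows that the departure can grow exponentially with no additive noise at all.

The same conclusions hold for nonlinear institutions. Replace $b_i(t)\xi$ by $f_i(t,\xi)$ and $a_i(t)\xi$ by $g_i(t,\xi)$. Assume that these functions are measurable in $t$, continuous in $\xi$ and zero at $\xi=0$. Assume also that $f_i/\xi$ is bounded on bounded sets, and that

$$\frac{f_i(t,\xi)}{\xi}\ge\beta_i,\qquad 0\le\frac{g_i(t,\xi)}{\xi}\le\alpha_i\qquad(\xi\ne0).$$

Along any solution these quotients define a conduct, so all the upper bounds apply. The linear conducts of Theorem 1(b) belong to this class. Thus $\rho^*<1$ is necessary and sufficient for global exponential stability, uniformly over the nonlinear class as well.

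## 5. Further works

Exactness relies on two features of the model: an institution may stop listening completely, and its damping has no upper bound. If either freedom is restricted, $\rho^*<1$ remains sufficient, but we do not claim that it is necessary. For an upper bound $b_i\le B$, Theorem 1(b) shows that the critical gain tends to ours as $B\to\infty$. We have not determined it for finite $B$. Nor have we treated delays that allow later business to overtake earlier business.

For constant coefficients, equal rates give the smallest critical loop gain. We do not know whether the same is true here for $n\ge3$, that is, whether $G<\kappa_n$ suffices for all rates in the absence of delay. For any given rates, Theorem 1 and Proposition 1 provide the exact test.

All these results concern the model. Applying them to an actual state would require empirical estimates of the coefficients.

## 6. Conclusion

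A loop of any number of institutions, with changing gains, damping rates and order-preserving delays, returns uniformly and exponentially to its desired state if and only if

$$\sup_h\rho(h)<1,$$

where $\ln\rho$ is a concave function of $n$ variables. The same function gives the exact worst growth rate, and one reset per institution in each period is enough to approach that rate. For equal rates and no delay, the condition is $G<(e\,z(n))^n$. In the original model with $\beta=\gamma=1$, the legislative gain must stay below $e^2$, although every gain is stable when the coefficients are constant.

## References

Ahsen, M. E., Özbay, H. & Niculescu, S.-I. (2015). A secant condition for cyclic systems with time delays and its application to gene regulatory networks. *12th IFAC Workshop on Time Delay Systems*, 171–176.

Arcak, M. & Sontag, E. D. (2006). Diagonal stability of a class of cyclic systems and its connection with the secant criterion. *Automatica* 42.

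Azbelev, N. V. & Simonov, P. M. (2003). *Stability of Differential Equations with Aftereffect*. Taylor & Francis.

Balázs, I. & Garab, Á. (2026). Discrete Lyapunov functional for cyclic systems of differential equations with time-variable or state-dependent delay. *J. Differential Equations* 452, 113768.

Bochi, J. & Morris, I. D. (2026). A Poincaré–Bendixson theorem for Bebutov shifts and applications to switched systems. arXiv:2601.05863.

Boscain, U. (2002). Stability of planar switched systems: the linear single input case. *SIAM J. Control Optim.* 41.

Brascamp, H. J. & Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22.

Hajek, B. (1985). Extremal splittings of point processes. *Math. Oper. Res.* 10.

Kato, T. (1966). *Perturbation Theory for Linear Operators*. Springer.

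Krein, M. G. & Rutman, M. A. (1948). Linear operators leaving invariant a cone in a Banach space. *Uspekhi Mat. Nauk* 3.

Leindler, L. (1972). On a certain converse of Hölder's inequality II. *Acta Sci. Math. (Szeged)* 33.

Mallet-Paret, J. & Sell, G. R. (1996). Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions. *J. Differential Equations* 125.

Margaliot, M. & Langholz, G. (2003). Necessary and sufficient conditions for absolute stability: the case of second-order systems. *IEEE Trans. Circuits Syst. I* 50.

Morris, I. D. (2025). Stability with respect to periodic switching laws does not imply global stability under arbitrary switching. arXiv:2510.08074.

Pates, R. (2023). A generalisation of the secant criterion. arXiv:2305.02088.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

Pyatnitskiy, E. S. & Rapoport, L. B. (1996). Criteria of asymptotic stability of differential inclusions and periodic motions of time-varying nonlinear control systems. *IEEE Trans. Circuits Syst. I* 43.

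Shevchenko, I. O., Liu, J. & Liu, X. (2026). Uniform stability of continuous-time switched linear systems is undecidable. arXiv:2612.44214.

Situngkir, H. (2004). Powers of the governmental state as feedback control dynamic system. arXiv:nlin/0403047.

So, J. W.-H., Tang, X. H. & Zou, X. (2004). Global attractivity for non-autonomous linear delay systems. *Funkcialaj Ekvacioj* 47, 25–40.

Thron, C. D. (1991). The secant condition for instability in biochemical feedback control, I and II. *Bull. Math. Biol.* 53.

Tyson, J. J. & Othmer, H. G. (1978). The dynamics of feedback control circuits in biochemical pathways. *Prog. Theor. Biol.* 5, 1–62.
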